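# Kähler manifolds with geodesic Hopf gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transnormal functions on compact Kähler manifolds whose regular level sets are Hopf hypersurfaces. Neither holomorphicity of the gradient nor any symmetry is assumed. Three cases occur. The manifold is a flat bundle of two-spheres, or the gradient becomes holomorphic after a reparametrization, or one blow-up turns the manifold into a bundle of compactified entire Grauert tubes of a Zoll manifold.

## Introduction

This paper deals with triples $(M,g,\tau)$ such that

> **(0.1)** $(M,g)$ is a compact Kähler manifold of complex dimension $m$, and $\tau:M\to\mathbb R$ is nonconstant. For $v=\nabla\tau$, the function $g(v,v)$ is a $C^\infty$ function of $\tau$. All components of the maximum and minimum sets $\Sigma^+,\Sigma^-$ of $\tau$ have real codimension at least $2$.

Thus $\tau$ is transnormal, and the integral curves of $v$ are reparametrized geodesics. We call $(M,g,\tau)$ a *Hopf triple* if, in addition,

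> **(0.2)** $\nabla_{Jv}v$ is a multiple of $Jv$ wherever $v\neq0$.

Condition (0.2) says that the regular level sets of $\tau$ are Hopf hypersurfaces.

Derdzinski and Piccione [5] investigated the case where $v$ is real-holomorphic, that is, where $\nabla v$ commutes with $J$. Their triples satisfy (0.1) and (0.2). In (0.2) the commutation is required on the single vector $v$, and the resulting class is much larger. It contains, for instance, the tubes about a quadric in $\mathbb{CP}^m$, which are not the level sets of any Killing potential.

Our main result, Theorem 8.1, states that every Hopf triple is of exactly one of the following kinds.

- **(a)** The level sets are Levi-flat, and $M$ is a flat bundle of two-spheres, locally a Riemannian product.
- **(b)** The level sets are not Levi-flat, and an increasing function of $\tau$ has a holomorphic geodesic gradient. The triple is then, up to reparametrization, one of those in [5].
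- **(c)** One critical manifold is complex and the other is not. The blow-up of $M$ along the complex one is a holomorphic bundle over a compact Kähler manifold. Its fibre compactifies the entire Grauert tube of a Zoll manifold $F$, and the metric has the explicit form (6.2).

In case (c) we also prove a sharp bound on the codimension of the complex critical manifold (Theorem 8.2). It follows that, for $m\ge2$, a critical manifold of less than half the dimension of $M$ forces case (b).

Two special situations were known. In $\mathbb{CP}^m$, Hopf hypersurfaces have constant Hopf curvature [14] and are locally tubes about complex submanifolds [4], and those with constant principal curvatures are classified [11]. When the level sets are orbits of a group of holomorphic isometries, a division into cases like (b) and (c) goes back to Huckleberry and Snow [10]; see also [17]. Our proofs use no group action and no assumption on the curvature of $g$. Among the tools, the Liouville argument of Lemma 1.2 is adapted from Burns [2], and Grauert tubes are due to Lempert and Szőke [12] and Guillemin and Stenzel [9].

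The classification falls short of an explicit list in three respects. We add nothing to [5] about the triples in (b). We do not determine all the blow-downs occurring in (c). Finally, $F$ is known to be a symmetric space when it is a sphere [3] or has the type of $\mathbb{CP}^n$ [13], and we do not prove this for the remaining types.

## 1. Preliminaries

Manifolds are connected and $C^\infty$. The Kähler form is $\omega=g(J\cdot,\cdot)$. A submanifold is *coisotropic* if $J$ maps its normal spaces into its tangent spaces. A closed Riemannian manifold is *Zoll* if all orbits of its geodesic flow on the unit tangent bundle are periodic with the same minimal period.

**Remark 1.1.** The following consequences of (0.1) are proved in [18], [15] and [8]. The sets $\Sigma^\pm$ are connected submanifolds, and their union is the critical set of $\tau$. Let $r$ be the distance from $\Sigma^-$, let $\delta$ be the distance between $\Sigma^-$ and $\Sigma^+$, and set $M'=M\smallsetminus(\Sigma^+\cup\Sigma^-)$. Then $\tau$ is an increasing function of $r\in[0,\delta]$. The normal exponential map identifies the open radius $\delta$ disc bundle of $\Sigma^\pm$ with $M\smallsetminus\Sigma^\mp$.

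We regard the unit normal bundle $N$ of $\Sigma^-$, which is connected, as a set of geodesics $\gamma:\mathbb R\to M$, and write $E_\rho(\gamma)=\gamma(\rho)$.

- For $\rho\notin\delta\mathbb Z$, the map $E_\rho$ is a diffeomorphism onto a regular level set, which the geodesics meet orthogonally.
- For $\rho\in\delta\mathbb Z$, the map $\gamma\mapsto\dot\gamma(\rho)$ is a diffeomorphism onto the unit normal bundle of $\Sigma^-$ or $\Sigma^+$, alternately.

**Lemma 1.2.** *Let $\Omega$ be a closed semipositive $(1,1)$-form of constant rank on a complex manifold $X$, with kernel $\mathcal F$. If $\psi:\mathbb C\to X$ is holomorphic and tangent to $\mathcal F$, then the complex structure of $TX/\mathcal F$ is parallel along $\psi$ for the Bott connection.*

*Proof.* The Bott connection is flat and preserves $\Omega$. It identifies all fibres of $\psi^*(TX/\mathcal F)$ with a single symplectic vector space, on which we obtain compatible complex structures $J_z$, $z\in\mathbb C$.

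Since $T^{0,1}X$ is closed under brackets, the Bott derivative in the direction $\psi_*\partial_{\bar z}$ preserves $T^{0,1}X/\mathcal F^{0,1}$. Hence the $(-i)$-eigenspace of $J_z$ depends holomorphically on $z$. These eigenspaces lie in the Siegel space, which is biholomorphic to a bounded domain. By Liouville's theorem, $J_z$ is constant. ∎

**Remark 1.3.** We use Riemann's extension theorem in the following form. A continuous map between complex manifolds, or a continuous vector field, is holomorphic if it is holomorphic off a proper analytic subset.

**Remark 1.4.** Let $F$ be a closed Riemannian manifold. A complex structure on $TF$ is *adapted* if $u+is\mapsto s\dot c(u)$ is holomorphic on $\mathbb C$ for every geodesic $c$. If one exists, $F$ is said to have an *entire Grauert tube*.

By [12], an adapted structure is unique, so differentials of isometries are holomorphic. Let $s$ be the norm function on $TF$ and $\Lambda_w=\langle w,d\pi\,\cdot\,\rangle$ the tautological one-form. Then, again by [12], the zero section is totally real, $-d\Lambda$ is a Kähler form, and $ds\circ J=\Lambda/s$ where $s>0$.

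## 2. Local properties

In Sections 2–5, $(M,g,\tau)$ is a Hopf triple. On $M'$ we set
$$\nu=\nabla r,\qquad \xi=J\nu,\qquad \theta=g(\xi,\cdot)=-dr\circ J,\qquad A=\nabla\nu,$$
and we let $\mathcal V=\operatorname{Span}(\nu,\xi)$ and $\mathcal D=\mathcal V^\perp$. Then $A\nu=0$, and (0.2) reads $A\xi=\alpha\xi$ for a function $\alpha$, the *Hopf curvature*. A form is called *horizontal* if its contractions with $\nu$ and $\xi$ vanish.

**Lemma 2.1.** *On $M'$:*

1. *$[\nu,\xi]=-\alpha\xi$, and the leaves of $\mathcal V$ are totally geodesic complex curves.*
2. *$\mathcal L_\nu\omega=d\theta=\alpha\,dr\wedge\theta+\beta$, where $\beta$ is a horizontal $(1,1)$-form.*
3. *$d\alpha$ vanishes on $\mathcal D$, and $\mathcal L_\nu\beta=\alpha\beta$.*

*Proof.* We have $\nabla_\nu\nu=\nabla_\nu\xi=0$, $\nabla_\xi\nu=\alpha\xi$ and $\nabla_\xi\xi=-\alpha\nu$, which gives (1).

Next, $\theta=\omega(\nu,\cdot)$, so $\mathcal L_\nu\omega=d\theta=g((JA+AJ)\cdot,\cdot)$. As $A$ and $J$ preserve $\mathcal V$ and $\mathcal D$, this gives (2).

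Differentiating (2), we get
$$0=d\alpha\wedge dr\wedge\theta-\alpha\,dr\wedge\beta+d\beta .$$
Since $\beta$ is horizontal and $\mathcal V$ is integrable, $d\beta(\nu,\xi,\cdot)=0$. Evaluating on $(\nu,\xi,w)$ with $w\in\mathcal D$ therefore gives $d\alpha(w)=0$. Consequently $d\beta=\alpha\,dr\wedge\beta$, and (3) follows. ∎

The form $\beta$ is the Levi form of the level sets. By (3), it vanishes on $M'$ as soon as it vanishes on one regular level set. In that case we call the triple *Levi-flat*.

## 3. The Hopf curvature

The next lemma replaces Maeda's theorem [14]. Compactness takes over the role played there by the Codazzi equation of a space form.

**Lemma 3.1.** *If the triple is not Levi-flat, then $\alpha$ is a function of $r$.*

*Proof.* Suppose that $\alpha$ is nonconstant on a regular level set $S$. On $S$, the form $d\alpha$ is a multiple of $\theta$, by Lemma 2.1(3). By Sard's theorem, some component $Y$ of a level set of $\alpha|_S$ is a compact hypersurface of $S$ tangent to $\mathcal D$.

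The flow of $\xi$ on $S$ preserves $\theta$, by Lemma 2.1(2). It thus defines a local diffeomorphism $\Phi:Y\times\mathbb R\to S$ with $\Phi^*\theta=du$, where $u$ is the second coordinate. In the pulled-back metric, $u$ is proper and $|du|=1$, so that metric is complete.

Hence $\Phi$ is a covering map, and in particular it is onto. Therefore $d\theta=0$ on $S$, and the triple is Levi-flat. ∎

Assume for the rest of this section that the triple is not Levi-flat. Choose a positive function $\varphi(r)$ on $(0,\delta)$ with $\varphi'=\alpha\varphi$, and a function $t(r)$ with $t'=\varphi$. Set
$$\eta=\theta/\varphi,\qquad V=\varphi\nu=\nabla t,\qquad U=JV,\qquad \omega_0=\omega-d(t\eta).$$
Lemma 2.1 gives $d\eta=\beta/\varphi$ and $[\nu,U]=[V,U]=0$, as well as
$$\omega=dt\wedge\eta+\omega_0+t\,d\eta. \tag{3.1}$$
The forms $\omega_0$ and $d\eta$ are closed, horizontal and of type $(1,1)$. Like $\eta$ and $U$, they are invariant under the flow of $\nu$. We may therefore treat all four objects as defined on $N$, and then
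$$E_\rho^*\omega=\omega_0+t(\rho)\,d\eta\qquad(0<\rho<\delta). \tag{3.2}$$

**Lemma 3.2.** *For every value $t_0$ of $t$ on $M'$, the form $\omega_0+t_0\,d\eta$ is positive on $\mathcal D$ at every point of $M'$.*

*Proof.* At points where $t=t_0$, the form coincides with $\omega|_{\mathcal D}$. By invariance under the flow of $\nu$, which preserves $\mathcal D=\ker dr\cap\ker\eta$, it is nondegenerate on $\mathcal D$ everywhere. Being of type $(1,1)$, it has constant signature along each integral curve of $\nu$. ∎

## 4. Jacobi fields and the critical manifolds

For $\gamma\in N$, let $\mathcal J$ be the space of Jacobi fields $\rho\mapsto dE_\rho(w)$, $w\in T_\gamma N$, defined on all of $\mathbb R$.

Away from $\delta\mathbb Z$, the parallel field $J\dot\gamma$ is an eigenvector of the shape operators of the level sets. By the Riccati equation and continuity, it is everywhere an eigenvector of the Jacobi operator. Consequently,
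$$\mathcal J=\mathbb R\,\varphi_\gamma J\dot\gamma\ \oplus\ \mathcal J^0. \tag{4.1}$$
Here the fields in $\mathcal J^0$ are orthogonal to $\dot\gamma$ and $J\dot\gamma$, and $\varphi_\gamma:\mathbb R\to\mathbb R$ is smooth and has no zeros off $\delta\mathbb Z$. On $(0,\delta)$ one has $\varphi_\gamma'=\alpha\varphi_\gamma$.

Let $\rho\in\delta\mathbb Z$, with $\gamma(\rho)\in\Sigma=\Sigma^\pm$. Every $Y\in\mathcal J$ has $Y(\rho)$ tangent to $\Sigma$. The fields with $Y(\rho)=0$ arise by varying $\dot\gamma(\rho)$ within its normal space. They form a space of dimension $\operatorname{codim}_{\mathbb R}\Sigma-1$, and their derivatives at $\rho$ are normal to $\Sigma$.

**Lemma 4.1.** *Each of $\Sigma^\pm$ is either complex or coisotropic. For all $\gamma$, the function $\varphi_\gamma$ vanishes at the corresponding points of $\delta\mathbb Z$ in the first case, and does not vanish there in the second. In the Levi-flat case, both $\Sigma^\pm$ are complex hypersurfaces.*

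*Proof.* If $\varphi_\gamma(\rho)\ne0$, then $J\dot\gamma(\rho)$ is tangent to $\Sigma$. If $\varphi_\gamma(\rho)=0$, then $\varphi'_\gamma(\rho)\neq0$, so $J\dot\gamma(\rho)$ is normal to $\Sigma$. Since $N$ is connected, the same alternative holds for all $\gamma$. This proves the first two claims.

For $Y_1,Y_2\in\mathcal J^0$, Lemma 2.1(2) gives
$$\frac{d}{d\rho}\,\omega(Y_1,Y_2)=\beta(Y_1,Y_2)\qquad\text{on }(0,\delta). \tag{4.2}$$
If $\beta=0$, then $\omega$ induces a constant nondegenerate form on $\mathcal J^0$. No nonzero field in $\mathcal J^0$ can then vanish at $0$ or $\delta$. As the codimensions are at least $2$, (4.1) shows that they equal $2$ and that $\varphi_\gamma(0)=\varphi_\gamma(\delta)=0$. ∎

**Lemma 4.2.** *At least one of $\Sigma^\pm$ is complex.*

*Proof.* Otherwise $\varphi_\gamma$ has no zeros on $\mathbb R$. For $Y_1,Y_2\in\mathcal J^0$, consider the smooth function
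$$b(Y_1,Y_2)=\varphi_\gamma^{-1}\,\frac d{d\rho}\,\omega(Y_1,Y_2).$$
It is constant on $(0,\delta)$, by (4.2) and Lemma 2.1(3). The same argument applies on each component of $\mathbb R\smallsetminus\delta\mathbb Z$, where $\dot\gamma=\pm\nu$. By continuity, $b$ is constant on $\mathbb R$.

The skew form $\omega_\rho$ induced on $\mathcal J^0$ at time $\rho$ is therefore
$$\omega_\rho=\omega_\rho|_{\rho=0}+T(\rho)\,b,\qquad T(\rho)=\int_0^\rho\varphi_\gamma ,$$
and $T$ is strictly monotone. So $\det\omega_\rho$ is a polynomial in $T$. This polynomial is not zero, since $\omega_\rho$ is nondegenerate for $\rho\notin\delta\mathbb Z$.

On the other hand, at each $\rho\in\delta\mathbb Z$ some nonzero field in $\mathcal J$ vanishes, because the codimensions are at least $2$. That field lies in $\mathcal J^0$, as $\varphi_\gamma(\rho)\ne0$. The polynomial thus has infinitely many roots, a contradiction. ∎

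**Remark 4.3.** Suppose that $\Sigma$ is complex and $\gamma(\rho)=y\in\Sigma$. Then $\varphi_\gamma J\dot\gamma$ is proportional to the variation field obtained by multiplying $\dot\gamma(\rho)$ by unit complex numbers.

It follows that each leaf of $\mathcal V$ is the $\exp_y$-image of a punctured radius $\delta$ disc in a complex normal line. Adding $y$ gives a smooth surface with $J$-invariant tangent planes, that is, a complex curve. If both $\Sigma^\pm$ are complex, the closure of each leaf is therefore a copy of $\mathbb{CP}^1$, and the leaf is biholomorphic to $\mathbb C\smallsetminus\{0\}$.

## 5. Two complex critical manifolds

**Theorem 5.1.** *If the triple is Levi-flat, then $\mathcal V$ and $\mathcal D$ extend to parallel distributions on $M$. Thus $M$ is a flat bundle of Riemannian two-spheres over $\Sigma^-$, with holonomy preserving $\tau$.*

*Proof.* By Lemma 4.1 and Remark 4.3, each leaf of $\mathcal V$ is a holomorphic image of $\mathbb C$. The form $\Omega=\omega-dr\wedge\theta$ is closed, since $\beta=0$, and it is semipositive with kernel $\mathcal V$. By Lemma 1.2, both $J|_{\mathcal D}$ and $\omega|_{\mathcal D}$ are invariant along $\mathcal V$. Hence so is $g|_{\mathcal D}$.

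The distribution $\mathcal D$ is integrable, as $\beta=0$, and the invariance just proved says that its leaves are totally geodesic. So are the leaves of $\mathcal V$. Both distributions are therefore parallel on $M'$.

Finally, $\mathcal V$ arises from the normal bundle of $\Sigma^\pm$ by parallel transport along normal geodesics. It thus extends smoothly to $M$, and the extension is parallel by continuity. ∎

**Theorem 5.2.** *If both $\Sigma^\pm$ are complex and the triple is not Levi-flat, then $t$ extends to a $C^\infty$ function on $M$ with a real-holomorphic geodesic gradient.*

*Proof.* Apply Lemma 1.2 on $M'$ to the form $\omega_0+t_0\,d\eta$ of Lemma 3.2, using Remark 4.3. It shows that the flow of $V$, which preserves $\mathcal D$, also preserves $J|_{\mathcal D}$. Since $[V,JV]=0$, we get $\mathcal L_VJ=0$ on $M'$.

The function $\varphi$ is proportional to $\varphi_\gamma$, so it tends to $0$ at both ends of $(0,\delta)$. Hence $V$ extends continuously by zero, and the extension is holomorphic by Remark 1.3. The smooth closed one-form $g(V,\cdot)$ equals $dt$ on $M'$, and $t$ is continuous on $M$. So $t$ is smooth. ∎

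## 6. Examples: Bundles of Grauert tubes

The construction uses the following data.

- **(i)** A Zoll manifold $F$ of dimension $k\ge2$ with an entire Grauert tube, and its isometry group $G$.
- **(ii)** A compact Kähler manifold $(B,\omega_B)$, possibly a point, and a principal $G$-bundle $P\to B$ with a connection whose curvature has type $(1,1)$.
- **(iii)** An odd $C^\infty$ function $s\mapsto t(s)$ on $\mathbb R$ with $dt/ds>0$ and a finite supremum $t_+$.

Let $p:X=P\times_GTF\to B$ be the associated bundle, with horizontal distribution $\mathcal H$. The adapted complex structure of the fibres and the complex structure of $B$, lifted to $\mathcal H$, make $X$ a complex manifold. Integrability is the usual consequence of (ii), since $G$ acts holomorphically on $TF$.

The norm $s$ is a function on $X$. We extend $\Lambda$ from the fibres to $X$ by letting it vanish on $\mathcal H$. Where $s>0$, we set $\eta=-\Lambda/s=-ds\circ J$.

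For $w\in X$ with $s(w)>0$, let $\Theta_w$ be the restriction of $d\eta$ to $\mathcal H_w\cong T_{p(w)}B$. The vertical part of the bracket of two horizontal lifts is induced by a Killing field $\kappa$ on $F$, and $\Theta_w$ takes on that pair the value $\langle w,\kappa\rangle/|w|$. Hence
$$\Theta_{-w}=-\Theta_w. \tag{6.1}$$
Our last assumption is

- **(iv)** $\omega_B+t_0\Theta_w$ is positive for all such $w$ and all $t_0\in[0,t_+)$.

Since $t/s$ is a smooth function of $s^2$, we may define a smooth form on $X$ by
$$\omega=p^*\omega_B-d\Big(\frac{t(s)}{s}\,\Lambda\Big). \tag{6.2}$$

**Proposition 6.1.** *The form (6.2) is a Kähler form on $X$. Where $s>0$, the gradient $V$ of $t$ satisfies (0.2), and $g(V,V)$ is a function of $t$.*

*Proof.* Where $s>0$, we have $\omega=p^*\omega_B+dt\wedge\eta+t\,d\eta$, which has type $(1,1)$. Parallel transports preserve $s$ and the fibrewise restriction of $\eta$. So $\mathcal H$ is $\omega$-orthogonal to the fibres, and $\omega$ is positive on $\mathcal H$ by (iv).

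On the fibres, $\omega$ is positive because $-d\Lambda=ds\wedge\eta+s\,d\eta$ is. Along the zero section, $\omega=p^*\omega_B-t'(0)\,d\Lambda$ is positive as well.

The radial field $V=\partial_s$ satisfies $\eta(V)=0$ and $i_Vd\eta=0$. This gives $V=\nabla t$ and $g(V,V)=dt/ds$. Finally, $V$ and $JV$ are, up to sign, the coordinate fields on the curves $u+is\mapsto s\dot c(u)$. They commute, and so $\nabla_{JV}V=J\nabla_VV$ is a multiple of $JV$. ∎

**Example 6.2.** Let $F$ be $S^k$, $\mathbb{RP}^k$, $\mathbb{CP}^n$, $\mathbb{HP}^n$ or the Cayley plane. Then $TF$ is the complement of a divisor in a Hermitian symmetric space $\hat F$, as in [16]. The space $\hat F$ is, respectively, a quadric, $\mathbb{CP}^k$, $\mathbb{CP}^n\times\mathbb{CP}^n$, $\mathrm{Gr}_2(\mathbb C^{2n+2})$ or the complex Cayley plane.

The symmetric Kähler form of $\hat F$ has a $G$-invariant potential on $TF$, so it equals $-d(t\Lambda/s)$ for some $t$ as in (iii). For any data (ii), formula (6.2) is then the coupling form of $P\times_G\hat F$. It is a Kähler form there once $\omega_B$ is multiplied by a large constant. With $\tau=-\cos(\pi r/\delta)$, where $r\in[0,\delta]$ is the distance from the zero section, we obtain a Hopf triple.

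## 7. A coisotropic critical manifold

**Theorem 7.1.** *Let $(M,g,\tau)$ be a Hopf triple in which $L=\Sigma^-$ is coisotropic, of real codimension $k$, so that $\Sigma=\Sigma^+$ is complex by Lemma 4.2.*

1. *There are data (i)–(iv), with $\dim F=k$, such that $M\smallsetminus\Sigma$ is holomorphically isometric to $X$ with the Kähler form (6.2). The submanifold $L$ corresponds to the zero section, and $\tau$ to a function of $s$.*
2. *Let $\hat M$ be the blow-up of $M$ along $\Sigma$, with $\hat M=M$ if $\Sigma$ is a hypersurface. Then $p$ extends to a holomorphic fibre bundle $\hat M=P\times_G\hat F\to B$. The fibre $\hat F$ is a smooth compactification of $TF$ by the manifold of oriented geodesics of $F$.*

*Proof.* By Lemma 4.1 the triple is not Levi-flat, so Section 3 applies.

*Step 1: the functions $\varphi$, $s$ and $t$.* Normalize $\varphi_\gamma(0)=1$. By Lemma 3.1, all $\varphi_\gamma$ agree on $[0,\delta]$ with a single function $\varphi$. Applying this to the reversed geodesic, we see that $\varphi_\gamma$ is even on $[-\delta,\delta]$. In particular, $\varphi'(0)=0$. Also, $\varphi(\delta)=0$ and $\varphi'(\delta)=-a$ for some $a>0$.

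Set $t=\int_0^r\varphi$ and $s=\int_0^r\varphi^{-1}$. Then $r\mapsto s$ is an odd diffeomorphism $(-\delta,\delta)\to\mathbb R$, and $t$, as a function of $s$, satisfies (iii).

*Step 2: the Zoll fibration of $L$.* Let $K$ be the $J$-image of the normal bundle of $L$. It is the kernel of the closed form $\omega|_L$, so it is an integrable distribution of rank $k$.

The field $U$ on $N$ corresponds to the Jacobi fields $\varphi J\dot\gamma$. An orbit of $U$ is thus a unit normal field $n(u)$ along a curve $c(u)$ in $L$, with
$$\dot c=Jn,\qquad \nabla_un=\varphi'(0)Jn=0.$$
So $c$ is a geodesic of $M$ tangent to $K$, and every unit vector of $K$ occurs as some $\dot c(0)$. The leaves of $K$ are therefore totally geodesic in $M$, and $U$ generates their geodesic flow.

Now view $N$ as the unit normal bundle of $\Sigma$. There $U$ generates multiplication by unit complex numbers, with angular speed $a$. All its orbits thus have minimal period $2\pi/a$. The leaves of $K$ are complete, of diameter at most $\pi/a$, and hence are compact Zoll manifolds.

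Every nontrivial free homotopy class in a leaf contains a closed geodesic. The nearby geodesics in nearby leaves close up with the same period, so the holonomy along that geodesic is trivial. By Reeb's stability theorem, the leaves are the fibres $F_b$ of a bundle $L\to B$. The form $\omega|_L$ descends to a symplectic form $\omega_B$ on $B$.

*Step 3: the complex structure of $B$.* Since $r(s)$ is smooth and odd, the formula
$$\Psi(w)=\exp\big(r(|w|)\,Jw/|w|\big)$$
defines a diffeomorphism from the total space of $K$ onto $M\smallsetminus\Sigma$. We identify the two by $\Psi$. Then $s$ is the norm function, and there is a projection $p:M\smallsetminus\Sigma\to B$ with fibres $TF_b$.

Letting $\rho\to0$ in (3.2) and in $\eta=E_\rho^*\theta/\varphi(\rho)$, we obtain
$$\omega_0=p^*\omega_B,\qquad \eta=-\Lambda/s, \tag{7.1}$$
where $\Lambda_w=g(w,d\pi\,\cdot\,)$ and $\pi:K\to L$ is the projection. By Lemma 3.2 and continuity, $p^*\omega_B$ is a semipositive $(1,1)$-form on $M\smallsetminus\Sigma$. Its kernel is $\ker dp$, so the fibres of $p$ are complex submanifolds.

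For a unit-speed geodesic $c$ of $F_b$, consider
$$\psi_c(u+is)=\Psi(s\dot c(u))=\exp_{c(u)}\big(r(s)J\dot c(u)\big).$$
Let $\gamma$ be the normal geodesic with initial velocity $J\dot c(u)$. Then $\partial_s\psi_c=\varphi\dot\gamma$ and $\partial_u\psi_c=-\varphi J\dot\gamma$, so $\psi_c$ is holomorphic on $\mathbb C$. Hence the complex structure of the fibre $TF_b$ is adapted, and $F_b$ has an entire Grauert tube.

Each $x\in TF_b$ determines, through $dp_x$, a complex structure on $T_bB$. By Lemma 1.2 it is constant along every $\psi_c$. These curves cover $TF_b$, and any two points of $F_b$ lie on one of them, so the complex structure does not depend on $x$.

Thus $B$ has an almost complex structure for which the submersion $p$ is holomorphic. That structure is therefore integrable, and $\omega_B$ is a Kähler form.

*Step 4: the structure group.* Let $\mathcal H$ be the orthogonal complement of $\ker dp$. It is $J$-invariant, and it lies in $\mathcal D$ on $M'$. A horizontal lift $W$ of a vector field on $B$ thus satisfies $ds(W)=\eta(W)=0$. As the level sets of $s$ are compact, $W$ is complete.

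For vertical $w$, (3.1) and (7.1) give
$$0=\omega(W,w)=t\,d\eta(W,w).$$
The flow of $W$ therefore preserves $s$ and the fibrewise restriction of $\Lambda$. A diffeomorphism of cotangent bundles preserving the tautological forms is the lift of a diffeomorphism of the bases, and if it also preserves norms, that diffeomorphism is an isometry.

So all parallel transports are differentials of isometries between the manifolds $F_b$. Fix one of these manifolds, $F$, and let $P$ be the bundle of isometries $F\to F_b$. Then $M\smallsetminus\Sigma=P\times_GTF$, and $\mathcal H$ comes from a connection in $P$.

Take commuting local $(0,1)$ vector fields on $B$. The bracket of their horizontal lifts has type $(0,1)$ and is induced by a complexified Killing field of $F_b$. Along the totally real submanifold $F_b$ this bracket lies in $TF_b\otimes\mathbb C$, so it vanishes there. The Killing field is thus zero, and the curvature has type $(1,1)$.

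Now (3.1) and (7.1) give (6.2), and Lemma 3.2 gives (iv). This proves (1).

*Step 5: the blow-up.* The exceptional divisor $D$ of $\hat M$ is the projectivized normal bundle of $\Sigma$. By Step 2, it is the orbit space of $U$ on $N$.

The map $(\gamma,\rho)\mapsto\gamma(\rho)$ lifts to a continuous surjection $N\times[0,\delta]\to\hat M$ sending $(\gamma,\delta)$ to the line $\mathbb C\dot\gamma(\delta)$. This surjection is a quotient map, by compactness. Since the submersion $N\to B$ is constant on the orbits of $U$, the map $p$ extends continuously to $\hat M$. The extension is holomorphic by Remark 1.3.

Its restriction to $D$ is a submersion, and the fibre of that restriction over $b$ is the manifold of oriented geodesics of $F_b$. So the extension is a proper holomorphic submersion, with fibres $\hat F_b$ as described in (2).

Differentials of isometries $F_b\to F_{b'}$ preserve $s$ and commute with the geodesic flows. They thus extend to homeomorphisms $\hat F_b\to\hat F_{b'}$, which are biholomorphic by Remarks 1.3 and 1.4. Hence $\hat M=P\times_G\hat F$, and this bundle is holomorphically locally trivial by the Fischer–Grauert theorem [7]. ∎

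## 8. The trichotomy theorem

**Theorem 8.1.** *For every Hopf triple $(M,g,\tau)$, exactly one of the following cases occurs.*

- **(a)** *The triple is Levi-flat. Then $M$ is a flat bundle of two-spheres, locally a Riemannian product, as in Theorem 5.1.*
- **(b)** *The triple is not Levi-flat, both $\Sigma^\pm$ are complex, and an increasing function of $\tau$ is a smooth function on $M$ with a real-holomorphic geodesic gradient.*
- **(c)** *One of $\Sigma^\pm$ is coisotropic and the other is complex. After replacing $\tau$ by $-\tau$ if necessary, the triple is described by Theorem 7.1.*

*Proof.* By Lemmas 4.1 and 4.2, either both $\Sigma^\pm$ are complex, or exactly one is complex and the other is coisotropic. In the latter case the triple is not Levi-flat. Now apply Theorems 5.1, 5.2 and 7.1. ∎

**Theorem 8.2.** *In case (c), let $k$ be the real codimension of the coisotropic critical manifold, and $q$ the complex codimension of the complex one. Then*
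$$2(q-1)\le m-k. \tag{8.1}$$

*Proof.* We use the notation of Theorem 7.1. By (3.2),
$$E_\delta^*\omega=\omega_0+t_+\,d\eta .$$
The kernel of this form is tangent to the fibres of $N\to\Sigma$. It has dimension $2q-1$ and contains $U$, so it meets $\mathcal D$ in a space of real dimension $2(q-1)$.

The decomposition $\mathcal D=(\mathcal D\cap\ker dp)\oplus\mathcal H$ is orthogonal for both $\omega_0$ and $d\eta$. On the first summand, $\omega_0=0$ and $d\eta$ is nondegenerate. Hence $\omega_B+t_+\Theta_w$ has a kernel of real dimension $2(q-1)$, for every $w$ with $s(w)>0$.

By (6.1), the same holds for $\omega_B-t_+\Theta_w$. The two kernels intersect trivially, since $\omega_B$ is nondegenerate. Therefore $4(q-1)\le\dim_{\mathbb R}B=2(m-k)$. ∎

**Remark 8.3.** Nontrivial blow-downs do occur in (c), and (8.1) is sharp for them. The Hopf hypersurfaces of types C, D and E in [11] are the tubes about
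$$\mathbb{CP}^1\times\mathbb{CP}^n\subset\mathbb{CP}^{2n+1},\qquad \mathrm{Gr}_2(\mathbb C^5)\subset\mathbb{CP}^9,\qquad \mathrm{SO}(10)/\mathrm U(5)\subset\mathbb{CP}^{15}.$$
For these, $(m,k,q)$ equals $(2n+1,3,n)$, $(9,5,3)$ and $(15,7,5)$, respectively. Equality holds in (8.1) each time.

**Corollary 8.4.** *Let $m\ge2$. If a critical manifold of a Hopf triple has real dimension less than $m$, then case (b) occurs. If it is a single point, then $M$ is $\mathbb{CP}^m$ with a $\mathrm U(m)$-invariant metric.*

*Proof.* A coisotropic submanifold has real dimension at least $m$. The given critical manifold is therefore complex, of complex codimension $q>m/2\geq1$. Lemma 4.1 excludes (a). Inequality (8.1) with $k\ge2$ excludes (c).

If the critical manifold is a point, inequality (0.2) of [5] shows that the other one is a complex hypersurface. The last claim then follows from [5, Theorem 16.3]. ∎

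**Remark 8.5.** For $m=2$, case (b) is classified in [6]. In case (c) one has $k=2$ and $q=1$, so $B$ is a point and $M=\hat F$. Here $F$ is covered by a Zoll two-sphere with an entire Grauert tube, which is round by [3]. Thus $M$ is $\mathbb{CP}^1\times\mathbb{CP}^1$ or $\mathbb{CP}^2$, with an $\mathrm{SO}(3)$-invariant metric. For general facts on Zoll manifolds, see [1].
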